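\documentclass[english,10pt]{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=2.8cm]{geometry}
\usepackage{babel,indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\def\P{\mathbb P}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\T{\mathbb T}
\def\D{\mathcal D}
\def\En{\mathcal E}
\def\fin{\hfill $\square$\medskip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\capa}{Cap}
\newcommand{\pf}[1]{\noindent\textit{Proof of the #1:}\par\noindent}

\title{\textsc{Random walk in a stratified medium\\ without ellipticity or moments}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We characterize the recurrence of Markov chains in $\Z^d\times\Z$ that are invariant under $\Z^d$-translations and have vertical steps of length at most one. No uniform ellipticity, moment or non-degeneracy condition is required, and the criterion gives the expected number of visits to the origin up to an absolute constant. Under a weak second moment condition it reduces to a series in closed form. The results extend to reversible, and more generally sectorial, vertical motions on any countable set. An example shows that the sector condition cannot be dropped.
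\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{\textit{AMS $2020$ subject classifications: 60J10, 60G50, 31C20.}\par
\textit{Key words and phrases: Markov chain, recurrence criterion, stratified medium, flux variance, capacity.}}}

\section{Introduction}

This article concerns the type of a Markov chain $S_n=(X_n,Y_n)$ in $\Z^d\times\Z$, $d\geq1$, whose transition laws depend only on the second, or vertical, coordinate. The chain starts at the origin. We write $G=\sum_{n\geq0}\P(S_n=S_0)$ and call the random walk recurrent when $G=+\infty$.

Such models go back to the work of Matheron and de Marsily \cite{mama} on porous media. Campanino and Petritis \cite{cp} studied a lattice version with oriented lines; see also Devulder and P\`ene \cite{dp}. Br\'emont gave a recurrence criterion for a planar model with symmetric vertical steps \cite{jb1}, and then in all dimensions without this symmetry \cite{jb2}. He applied it to independent and to quasi-periodic environments in \cite{jb3,jb4}. A Fourier criterion of another kind, for a positive recurrent driving chain with a spectral gap, is due to C\'enac, de Loynes, Offret and Rousselle \cite{clor}.

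\medskip
The model is the following. For $n\in\Z$ we are given $p_n>0$, $q_n>0$, $r_n\geq0$, with sum $1$, and probability measures $\mu_n,\mu_n^+,\mu_n^-$ on $\Z^d$. For $m,k\in\Z^d$:
\begin{equation}\label{model}
\P_{(m,n),(m+k,n+1)}=p_n\mu_n^+(k),\quad \P_{(m,n),(m+k,n-1)}=q_n\mu_n^-(k),\quad \P_{(m,n),(m+k,n)}=r_n\mu_n(k).
\end{equation}
This describes every stratified chain whose vertical component is irreducible and has steps in $\{-1,0,1\}$. The criterion of \cite[Theorem 2.4]{jb2}, to our knowledge the most general explicit one so far, requires $\mu_n^\pm=\delta_0$ and, for some $\delta>0$ and all $n$:
\begin{equation}\label{old}
\min\{p_n,q_n,r_n\}\geq\delta,\qquad \sum_k\|k\|^{\max(d,3)}\mu_n(k)\leq1/\delta,\qquad \sum_k kk^T\mu_n(k)\geq\delta I.
\end{equation}

We remove all these conditions, and we determine the order of $G$ and not only its finiteness (theorem \ref{princip}). Under a condition much weaker than \eqref{old}, we then put the criterion in closed form, without the inverse functions and the spherical integral of \cite{jb2} (theorem \ref{serie}). This form appears to be new even under \eqref{old}. Finally, we replace the vertical line by an arbitrary network (theorem \ref{general}). This covers elliptic vertical chains with bounded jumps, and also a planar vertical component, a case proposed in the closing remarks of \cite{jb2}.

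\medskip
The reduction to the Chung--Fuchs--Spitzer criterion comes from \cite{cp,jb1,jb2}, and the flux variance from \cite{jb1,jb2}. The continued fractions and branching processes of \cite{jb2} are replaced here by energy estimates for a Schr\"odinger equation with a complex potential. On a line, and for a real or a purely imaginary potential, these estimates are close to known bounds on the Weyl functions of strings and canonical systems; see Kac and Krein \cite{kk}, Langer, Pruckner and Woracek \cite{lpw} and Reiffenstein \cite{reif}. We also use three classical devices: capacities of level sets \cite{maz}, the Hardy inequality given by a superharmonic function \cite{fitz}, and the comparison of a sectorial chain with a reversible one (see \cite{gl}). What we need of them is proved below.

\section{Statement of the results}

\subsection{Notations and results}

Let $\T^d=\R^d/(2\pi\Z)^d$, with its Haar probability measure $d\xi$. The scalar product is written with a dot.

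\begin{defi}\label{def1}
$ $
\begin{itemize}
\item Define $(\rho_n)_{n\in\Z}$ and $(s_n)_{n\in\Z}$ by $\rho_0=1$, $\rho_n=\rho_{n-1}q_n/p_n$ and $s_0=0$, $s_{n+1}=s_n+\rho_n$.

\item For $n\in\Z$, let $\displaystyle\nu_n=\frac1{\rho_n}\Big(\frac{r_n}{p_n}\mu_n+\mu_n^+*\mu_{n+1}^-\Big)$, a finite measure on $\Z^d$, and:
\begin{equation}\label{ab}
\alpha_n(\xi)=\sum_k(1-\cos\xi.k)\,\nu_n(k),\qquad \beta_n(\xi)=\sum_k\sin(\xi.k)\,\nu_n(k).
\end{equation}
\end{itemize}
\end{defi}

The mass of $\nu_n$ at $0$ plays no role. When $\mu_n^\pm=\delta_0$ one may thus take $\nu_n=r_n\mu_n/(p_n\rho_n)$.

\begin{defi}\label{def2}
$ $
\begin{itemize}
\item For integers $i\leq j$, the flux variance on $[i,j]$ is:
$$F_i^j(\xi)=\frac1{\rho_i+\cdots+\rho_j}\sum_{i\leq k<l\leq j}\rho_k\rho_l\big(\beta_{k+1}(\xi)+\cdots+\beta_l(\xi)\big)^2.$$

\item For $L>0$, let $B_L=\{n\in\Z~|~|s_n|<L\}$. When $B_L$ is finite, equal to $\{-N',\cdots,N\}$, set:
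$$e_L(\xi)=\sum_{n\in B_L}\alpha_n(\xi)+F_0^N(\xi)+F_{-N'-1}^{-1}(\xi),\qquad b_L(\xi)=\sum_{n\in B_L}\Big(1-\frac{|s_n|}L\Big)\beta_n(\xi).$$

\item With infima over the $L>0$ such that $B_L$ is finite, let:
\begin{equation}\label{LM}
\Lambda(\xi)=\inf_L\Big\{\frac1L+e_L(\xi)\Big\},\qquad M(\xi)=\inf_L\Big\{\frac1L+e_L(\xi)+|b_L(\xi)|\Big\}.
\end{equation}
By convention, $\Lambda/M^2=+\infty$ where $\Lambda=0$.
\end{itemize}
\end{defi}

Our main result is the following.

\begin{thm}\label{princip}
$ $

\noindent
There is an absolute constant $C$ such that, for every $d\geq1$ and every environment \eqref{model}:
$$\frac{p_0G}{C}\leq\int_{\T^d}\frac{\Lambda(\xi)}{M(\xi)^2}~d\xi\leq Cp_0G.$$
In particular, the random walk is recurrent if and only if this integral is infinite.
\end{thm}

For $\xi=tu$ with $\|u\|=1$, the quantities $1/\Lambda(\xi)$ and $1/M(\xi)$ take the place of $\varphi_{u,+}^{-1}(1/t)$ and $\varphi_u^{-1}(1/t)$ in \cite{jb2}. When second moments describe the horizontal steps correctly, the integration in $\xi$ can be carried out.

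\begin{defi}\label{def3}
$ $
\begin{itemize}
\item If the $\nu_n$ have finite second moments, let $\tilde\alpha_n(\xi)=\sum_k(\xi.k)^2\nu_n(k)$ and $\tilde\beta_n(\xi)=\sum_k(\xi.k)\,\nu_n(k)$.

\item Condition $(Q)$ holds if these moments are finite, the union of the supports of the $\nu_n$ spans $\R^d$ and, for some $\delta>0$, we have $\alpha_n(\xi)\geq\delta\tilde\alpha_n(\xi)$ for all $n$ and all $\|\xi\|\leq\delta$.

\item With $(\tilde\alpha_n,\tilde\beta_n)$ in place of $(\alpha_n,\beta_n)$, $e_{2^j}(\xi)$ becomes a quadratic form $\xi^TQ_j\xi$ and $b_{2^j}(\xi)$ a linear form $\xi.\mathbf b_j$. This defines a symmetric matrix $Q_j$ and a vector $\mathbf b_j$.
\end{itemize}
\end{defi}

Condition $(Q)$ follows from \eqref{old}, since $1-\cos t\geq t^2/2-|t|^3/6$. It also holds whenever the horizontal steps are uniformly bounded and the supports span $\R^d$, whatever the $p_n,q_n,r_n$. Note that if some $B_L$ is infinite, then $M\geq\Lambda\geq1/L$ and the random walk is transient.

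\begin{thm}\label{serie}
$ $

\noindent
Assume $(Q)$ and that all the $B_L$ are finite. The series below are taken over large $j$.

\smallskip
-- If $d=1$, set $\sigma_j=(2^{-j}Q_j)^{1/2}$. The random walk is recurrent if and only if:
$$\sum_j\frac{\sigma_j}{\sigma_j^2+\mathbf b_j^2}=+\infty.$$

-- If $d=2$, the random walk is recurrent if and only if:
$$\sum_j\frac1{\sqrt{\det(Q_j+2^j\mathbf b_j\mathbf b_j^T)}}=+\infty.$$

-- If $d\geq3$, the random walk is transient.
\end{thm}

\subsection{General vertical component}\label{secgen}

Let $V$ be a countable set and $o\in V$. Consider a Markov chain $S_n=(X_n,Y_n)$ in $\Z^d\times V$, started at $(0,o)$, which jumps from $(m,x)$ to $(m+k,y)$ with probability $P_{x,y}(k)$. We suppose that the vertical kernel $p(x,y)=\sum_kP_{x,y}(k)$ is irreducible and has a positive invariant measure $\pi$. Such a measure exists whenever $p$ is recurrent. Set:
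$$\nu_x(k)=\pi(x)\sum_yP_{x,y}(k),$$
and define $\alpha_x,\beta_x$ by \eqref{ab}.

A network on $V$ is a family of conductances $c(x,y)=c(y,x)\geq0$, with $\sum_yc(x,y)<+\infty$, whose graph is connected. Its Laplacian and its energy are:
$$\Delta u(x)=\sum_yc(x,y)(u(y)-u(x)),\qquad \D(u,v)=\frac12\sum_{x,y}c(x,y)\overline{(u(x)-u(y))}(v(x)-v(y)),$$
and $\D(u)=\D(u,u)$. We say that $(H)$ holds, for a network and a constant $K\geq1$, if for all finitely supported $u,v:V\to\C$:
\begin{gather}
\D(u)\leq\frac K2\sum_{x,y}\pi(x)P_{x,y}(0)|u(x)-u(y)|^2,\label{H1}\\
\Big|\sum_{x,y}\pi(x)p(x,y)\overline{u(x)}(v(x)-v(y))\Big|\leq K\sqrt{\D(u)\D(v)}.\label{H2}
\end{gather}
The second inequality is a sector condition. If $p$ is reversible with respect to $\pi$ and the chain moves one coordinate at a time ($P_{x,y}(k)=0$ for $x\neq y$ and $k\neq0$), then $(H)$ holds with $c(x,y)=\pi(x)p(x,y)$ and $K=1$.

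\begin{defi}\label{def4}
$ $
\begin{itemize}
\item Let $B$ be a finite set containing $o$. Let $h_B$ be the function of least energy that equals $1$ at $o$ and $0$ outside $B$. It has values in $[0,1]$. Set $\capa(B)=\D(h_B)$ and $b(B,\xi)=\sum_xh_B(x)\beta_x(\xi)$.

\item Let $e(B,\xi)=\sum_{x\in B}\alpha_x(\xi)+J(B,\xi)$, where:
$$J(B,\xi)=\sup\Big\{\Big(\sum_x\beta_x(\xi)u(x)\Big)^2~\Big|~u\mbox{ real, supported in }B\setminus\{o\},~\D(u)\leq1\Big\}.$$

\item A radius is a function $a:V\to[0,+\infty)$, with $a(o)=0$, such that for all finitely supported $u$, all $x\in V$ and all $L>0$:
\begin{equation}\label{rad}
|u(x)-u(o)|^2\leq Ka(x)\D(u)\quad\mbox{ and }\quad\D(\phi_L)\leq K/L,\quad\mbox{ where }\phi_L=(1-a/L)_+.
\end{equation}
We then set $B_L=\{a<L\}$ and, if this set is finite, $e_L(\xi)=e(B_L,\xi)$ and $b_L(\xi)=\sum_x\phi_L(x)\beta_x(\xi)$.
\end{itemize}
\end{defi}

Equivalently, $J(B,\xi)=\sum_{x,y}g_B(x,y)\beta_x(\xi)\beta_y(\xi)$, where $g_B$ is the inverse of $-\Delta$ on $B\setminus\{o\}$ with zero boundary values. The quantity $e(B,\xi)$ is non-decreasing in $B$.

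\begin{thm}\label{general}
$ $

\noindent
Assume $(H)$. With infima over the finite sets $B$ containing $o$, let:
$$\Lambda(\xi)=\inf_B\{\capa(B)+e(B,\xi)\},\qquad M(\xi)=\inf_B\{\capa(B)+e(B,\xi)+|b(B,\xi)|\}.$$
\begin{enumerate}
\item For a constant $C$ depending only on $K$:
$$\frac GC\leq\pi(o)\int_{\T^d}\frac{\Lambda(\xi)}{M(\xi)^2}~d\xi\leq CG.$$
\item If the network has a radius, the same is true with $\Lambda$ and $M$ defined by \eqref{LM}.
\item If moreover $(Q)$ holds and all the $B_L$ are finite, the conclusions of theorem \ref{serie} hold.
\end{enumerate}
\end{thm}

\subsection{Geometrical interpretation; corollaries}

Let $\chi$ be the characteristic function of the horizontal displacement at the first return to the initial level. The point $Z=\pi(o)(1-\chi(\xi))$ lies in the right half-plane, and $G$ is governed by $\re(1/Z)$. The proof shows that if $\Lambda(\xi)>0$ and $L$ realizes the first infimum in \eqref{LM} within a factor $2$, then $Z$ is at bounded hyperbolic distance from the explicit point $1/L+e_L(\xi)-ib_L(\xi)$. This is the right precision, because $Z\mapsto1/Z$ is a hyperbolic isometry and $Z\mapsto\log\re Z$ is Lipschitz.

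\medskip
We first give two settings covered by theorem \ref{general}.

\begin{cor}\label{bounded}
$ $

\noindent
Bounded vertical jumps. Let $V=\Z$ and $o=0$. Suppose that $p(x,y)=0$ for $|x-y|>\ell$ and that $P_{n,n\pm1}(0)\geq\varepsilon(1-p(n,n))>0$ for all $n$. If $p$ is transient, so is the random walk. If $p$ is recurrent, then theorem \ref{serie} and the recurrence criterion of theorem \ref{princip} hold with:
$$\frac1{\rho_n}=\pi(n)(1-p(n,n)),\qquad\nu_n=\pi(n)\sum_yP_{n,y}.$$
\end{cor}

\begin{cor}\label{planar}
$ $

\noindent
Planar vertical component. Let $V=\Z^2$ and $o=0$. From $(m,x)$, the chain goes to each of the four points $(m,y)$ with $\|y-x\|=1$ with probability $(1-r_x)/4>0$, and to $(m+k,x)$ with probability $r_x\mu_x(k)$. For arbitrary $r_x$ and $\mu_x$, theorem \ref{general} applies with unit conductances, $\nu_x=4r_x\mu_x/(1-r_x)$ and the radius $a(x)=\log(1+\|x\|)$.
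\end{cor}

Here are some consequences for the model \eqref{model}.

\begin{cor}\label{cons}
$ $
\begin{enumerate}
\item Consider two environments with the same $(\rho_n)$ and with measures $(\nu_n)$ and $(\nu'_n)$. Suppose that $\nu'_n(k)+\nu'_n(-k)$ and $\nu_n(k)+\nu_n(-k)$ have the same order, uniformly in $n$ and $k\neq0$, and that $\nu'_n(k)-\nu'_n(-k)=\kappa(\nu_n(k)-\nu_n(-k))$ for a fixed $\kappa\neq0$. Then the two random walks have the same type.

\item Let $d=1$, $p_n=q_n$, $\mu_n^\pm=\delta_0$, $r_0=0$ and $r_n=p_n/|n|$ for $n\neq0$. Let $\mu\neq\delta_0$ be any law on $\Z$, with characteristic function $\hat\mu$, and $\mu_n(k)=\mu_{-n}(-k)=\mu(k)$ for $n\geq1$. Setting $\alpha=1-\re\hat\mu$ and $\beta=\im\hat\mu$, the random walk is recurrent if and only if:
$$\int_\T\frac{d\xi}{\alpha\log(4/\alpha)+|\beta|}=+\infty.$$

\item Under the hypotheses of theorem \ref{serie}, with $d=2$, the random walk is transient if and only if $1/|1-\chi|$ is integrable near $0$.
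\end{enumerate}
\end{cor}

In the setting of \cite{jb2}, the last integrability property is the sufficient condition for transience of \cite[Corollary 2.5]{jb2}; see sections 6.4 and 6.5 there. For $d=2$ that condition is therefore also necessary.

\medskip
One may ask whether theorem \ref{general} holds for every vertical chain, with the symmetrized conductances. It does not, and no other criterion based on the same data can hold.

\begin{prop}\label{contre}
$ $

\noindent
There are two chains in $\Z\times\N$, one recurrent and one transient, with the same $\pi$, the same $(\nu_x)$ and the same conductances $c(x,y)=(\pi(x)p(x,y)+\pi(y)p(y,x))/2$. Both satisfy \eqref{H1}. Their horizontal steps have length at most $1$ and their vertical steps have length at most $2$.
\end{prop}

\section{Preliminaries}

\subsection{Energy inequalities}

We omit $\xi$ when it is fixed. For $u$ finitely supported and $v$ bounded, Green's formula reads $\D(u,v)=-\sum_x\overline{u(x)}\Delta v(x)$. Separating real and imaginary parts in the definition of $J$ gives, for complex $u$ supported in $B\setminus\{o\}$:
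\begin{equation}\label{dual}
\Big|\sum_x\beta_xu(x)\Big|^2\leq J(B)\D(u).
\end{equation}

\begin{lemme}\label{hardy}
$ $

\noindent
If $h:V\to[1,2]$ and $u$ is real and finitely supported, then $\sum_xu(x)^2(-\Delta h(x))/h(x)\leq\D(u)$.
\end{lemme}

\pf{lemma}
The left-hand side is $\D(u^2/h,h)$. Since $u(x)^2h(y)/h(x)+u(y)^2h(x)/h(y)\geq2u(x)u(y)$, we have:
$$\Big(\frac{u(x)^2}{h(x)}-\frac{u(y)^2}{h(y)}\Big)(h(x)-h(y))\leq(u(x)-u(y))^2.$$
Multiply by $c(x,y)/2$ and sum.\fin

The next lemma identifies the flux variance with the dual energy $J$.

\begin{lemme}\label{line}
$ $

\noindent
Let $V=\Z$, $o=0$, with the nearest neighbour conductances $c(n,n+1)=1/\rho_n$. Then $a(n)=|s_n|$ is a radius, with $K=2$, and definitions \ref{def2} and \ref{def4} give the same $e_L$ and $b_L$.
\end{lemme}

\pf{lemma}
The Cauchy--Schwarz inequality gives $|u(n)-u(0)|^2\leq|s_n|\D(u)$. Also $|\phi_L(n+1)-\phi_L(n)|\leq\rho_n/L$ and the total variation of $\phi_L$ is at most $2$, so $\D(\phi_L)\leq2/L$.

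Let $B_L=\{-N',\cdots,N\}$ and choose $(H_k)$ with $H_k-H_{k-1}=\beta_k$. For real $u$ supported in $[1,N]$, the increments $w_k=u(k+1)-u(k)$, $0\leq k\leq N$, are arbitrary reals with sum $0$, and:
$$\sum_n\beta_nu(n)=-\sum_{k=0}^NH_kw_k,\qquad\D(u)=\sum_{k=0}^N\frac{w_k^2}{\rho_k}.$$
Let $\bar H$ be the mean of $H_0,\cdots,H_N$ for the weights $\rho_k$. We may replace $H_k$ by $H_k-\bar H$. The supremum of $(\sum\beta_nu(n))^2$ under $\D(u)\leq1$ is then $\sum_{k=0}^N\rho_k(H_k-\bar H)^2=F_0^N$, reached for $w_k$ proportional to $\rho_k(H_k-\bar H)$. Functions supported in $[-N',-1]$ give $F_{-N'-1}^{-1}$ in the same way. The two spaces are orthogonal for $\D$, so $J(B_L)$ is the sum of these two terms.\fin

\subsection{Hypothesis $(H)$ for bounded vertical jumps}

\begin{lemme}\label{sector}
$ $

\noindent
In the setting of corollary \ref{bounded}, with $p$ recurrent, $(H)$ holds for the network of lemma \ref{line}, with $K$ depending only on $\varepsilon$ and $\ell$.
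\end{lemme}

\pf{lemma}
Write $c_n=1/\rho_n$. As $\pi(n)P_{n,n+1}(0)\geq\varepsilon c_n$, \eqref{H1} holds with $K=2/\varepsilon$. By invariance, $c_y=\sum_{x\neq y}\pi(x)p(x,y)$, so $c_{n\pm1}\geq\varepsilon c_n$.

Let $\iota_n(x,y)=1_{x\leq n<y}-1_{y\leq n<x}$. The ratio $\pi(x)p(x,y)/\pi(0)$ is the expected number of steps from $x$ to $y$ during an excursion from $0$. An excursion crosses $n+1/2$ equally often in both directions, so $\sum_{x,y}\pi(x)p(x,y)\iota_n(x,y)=0$. Since $v(y)-v(x)=\sum_n\iota_n(x,y)(v(n+1)-v(n))$, the sum in \eqref{H2} equals:
$$-\sum_n(v(n+1)-v(n))\sum_{x,y}\pi(x)p(x,y)\iota_n(x,y)\overline{(u(x)-u(n))}.$$
Only $|x-n|\leq\ell$ and $y\neq x$ contribute, and then $c_x\leq\varepsilon^{-\ell}c_n$. The modulus of the inner sum is therefore at most $(2\ell+1)\varepsilon^{-\ell}c_n\sum_{|l-n|\leq\ell}|u(l+1)-u(l)|$. As $c_n\leq\varepsilon^{-\ell}c_l$ in this range, \eqref{H2} follows from the Cauchy--Schwarz inequality.\fin

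\section{Reduction to an i.i.d. random walk in $\Z^d$}

From now on we work in the setting of section \ref{secgen}. Let $\tau=\min\{n\geq1~|~Y_n=o\}$ and:
$$\chi(\xi)=\E\big(e^{i\xi.X_\tau}1_{\tau<\infty}\big),\qquad Z(\xi)=\pi(o)(1-\chi(\xi)).$$
Let $\varrho$ be the possibly defective law of $X_\tau$ on $\{\tau<\infty\}$. By the Markov property and translation invariance, $G=\sum_{n\geq0}\varrho^{*n}(0)$.

\subsection{The Green function at the origin}

We use two classical theorems; see Spitzer \cite[sections 8 and 24]{spitz}.

\begin{thm}\label{spitz}
$ $

\noindent
Let $\varrho$ be a probability measure whose support generates the group $\Z^d$, with characteristic function $\chi$. Set $G(k)=\sum_{n\geq0}\varrho^{*n}(k)$.
\begin{enumerate}
\item $G(0)<+\infty$ if and only if $\re(1/(1-\chi))$ is integrable on $\T^d$.
\item Suppose that $G(0)<+\infty$. If $d\geq2$, then $G(k)\to0$ as $\|k\|\to\infty$. If $d=1$, then $G(k)\to0$ in at least one of the directions $k\to+\infty$, $k\to-\infty$.
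\end{enumerate}
\end{thm}

\begin{lemme}\label{green}
$ $

\noindent
Let $I=\int_{\T^d}\re(1/(1-\chi))\,d\xi$, the integrand being $+\infty$ where $\chi=1$. Then $I\leq G\leq2I$.
\end{lemme}

\pf{lemma}
If $\varrho$ is defective, a geometric series gives $G=I$. If $\varrho=\delta_0$, both are infinite. Otherwise the support of $\varrho$ generates a group isomorphic to some $\Z^{d'}$, $d'\geq1$. Restriction of characters to this group sends Haar measure to Haar measure, so we may assume that the group is $\Z^d$. By theorem \ref{spitz}, we may also assume that $G$ and $I$ are finite.

As $s\uparrow1$, the Fourier coefficients of the positive measures $\re(1/(1-s\chi))\,d\xi$ tend to $(G(k)+G(-k))/2$. These measures thus converge weakly to a measure $\omega$ of mass $G$. Their densities converge locally uniformly outside $0$, so $G=I+\omega(\{0\})$. The atom $\omega(\{0\})$ is the limit of the averages of the Fourier coefficients of $\omega$ over $[-N,N]^d$. Since $G(k)\leq G$, the second point of theorem \ref{spitz} gives $\omega(\{0\})\leq G/2$.\fin

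\subsection{Reduction to a symmetric equation}\label{secred}

Assume $(H)$ and fix $\xi$. The letter $C$ denotes constants depending only on $K$, and $\asymp$ means equality up to such constants. In order to treat all the theorems together, fix reals $\tilde\alpha_x,\tilde\beta_x$ such that:
\begin{equation}\label{approx}
0\leq\tilde\alpha_x\leq K\alpha_x,\qquad|\alpha_x-\tilde\alpha_x|+|\beta_x-\tilde\beta_x|\leq K\tilde\alpha_x,\qquad x\in V.
\end{equation}
One choice is $(\alpha_x,\beta_x)$ itself. Under $(Q)$, for $\|\xi\|\leq\delta$ and $K\geq\max(2,1/\delta)$, another one is that of definition \ref{def3}, because $0\leq1-\cos t\leq t^2/2$ and $|\sin t-t|\leq t^2/2$.

Set $z_x=\tilde\alpha_x-i\tilde\beta_x$. For finitely supported $u,v$, introduce:
\begin{align*}
A(u,v)&=\sum_{x,y,k}\pi(x)P_{x,y}(k)\overline{u(x)}\big(v(x)-e^{i\xi.k}v(y)\big),\\
A'(u,v)&=\D(u,v)+\sum_xz_x\overline{u(x)}v(x),\qquad\|u\|_*^2=\re A'(u,u)=\D(u)+\sum_x\tilde\alpha_x|u(x)|^2.
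\end{align*}

\begin{lemme}\label{forms}
$ $

\noindent
We have $\|u\|_*^2\leq C\re A(u,u)$ and $|A(u,v)-A'(u,v)|\leq C\|u\|_*\|v\|_*$.
\end{lemme}

\pf{lemma}
Let $A_0(u,v)$ be the sum in \eqref{H2}. The invariance of $\pi$ gives:
\begin{align*}
\re A(u,u)&=\frac12\sum_{x,y,k}\pi(x)P_{x,y}(k)|u(x)-e^{i\xi.k}u(y)|^2,\\
\re A_0(u,u)&=\frac12\sum_{x,y}\pi(x)p(x,y)|u(x)-u(y)|^2\leq K\D(u).
\end{align*}
Keeping the terms $k=0$ and using \eqref{H1}, we get $\D(u)\leq K\re A(u,u)$. Next, by the triangle inequality:
$$\sum_x\alpha_x|u(x)|^2=\frac12\sum_{x,y,k}\pi(x)P_{x,y}(k)|u(x)-e^{i\xi.k}u(x)|^2\leq2\re A(u,u)+2K\D(u).$$
With $\tilde\alpha_x\leq K\alpha_x$, this proves the first inequality. For the second one, write:
$$A(u,v)=A_0(u,v)+\sum_x(\alpha_x-i\beta_x)\overline{u(x)}v(x)-\sum_{x,y,k}\pi(x)P_{x,y}(k)(1-e^{i\xi.k})\overline{u(x)}(v(x)-v(y)).$$
The last sum has modulus at most $(2\sum_x\alpha_x|u(x)|^2)^{1/2}(2K\D(v))^{1/2}$, and $\alpha_x\leq(1+K)\tilde\alpha_x$. Moreover $|A_0(u,v)-\D(u,v)|\leq(K+1)\|u\|_*\|v\|_*$ and $|\alpha_x-i\beta_x-z_x|\leq K\tilde\alpha_x$. The result follows.\fin

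Let $U$ be a finite set containing $o$. The network is connected, so $\re A'$ is positive definite on the functions supported in $U\setminus\{o\}$. There is therefore a unique $f$ such that:
\begin{equation}\label{schro}
f(o)=1,\qquad f=0\mbox{ outside }U,\qquad\Delta f(x)=z_xf(x)\mbox{ for }x\in U\setminus\{o\}.
\end{equation}
Set $W_U=z_o-\Delta f(o)$. By Green's formula:
\begin{equation}\label{weak}
A'(u,f)=W_U\overline{u(o)}\mbox{ for $u$ supported in $U$, and in particular }\re W_U=\|f\|_*^2.
\end{equation}
Let also $\tau_U=\min\{n\geq0~|~Y_n\notin U\}$ and $Z_U=\pi(o)\big(1-\E(e^{i\xi.X_\tau}1_{\tau<\tau_U})\big)$. By dominated convergence, $Z_U\to Z$ as $U\uparrow V$.

\begin{lemme}\label{compar}
$ $

\noindent
We have $\re Z_U\asymp\re W_U$ and $|Z_U-W_U|\leq C\re W_U$.
\end{lemme}

\pf{lemma}
Let $\tau_0=\min\{n\geq0~|~Y_n=o\}$ and $g(x)=\E_{(0,x)}(e^{i\xi.X_{\tau_0}}1_{\tau_0<\tau_U})$. Then $g(o)=1$ and $g=0$ outside $U$. By the Markov property, $A(u,g)=Z_U\overline{u(o)}$ for $u$ supported in $U$. Taking $u=g$ and using lemma \ref{forms}, we get $\|g\|_*^2\leq C\re Z_U$.

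Taking $u=\bar f$ gives $Z_U=A(\bar f,g)$. The bilinear form $(u,v)\mapsto A'(\bar u,v)$ is symmetric, so $W_U=A'(\bar g,f)=A'(\bar f,g)$. By lemma \ref{forms} again:
$$|Z_U-W_U|\leq C\|f\|_*\|g\|_*\leq C\sqrt{\re Z_U\,\re W_U}.$$
The same bound holds for $|\re Z_U-\re W_U|$, which forces $\re Z_U\asymp\re W_U$. Both claims follow.\fin

\section{Precise analysis of the symmetric equation}

This section concerns only equation \eqref{schro}, on an arbitrary network. We drop the tildes, so that $z_x=\alpha_x-i\beta_x$ with any $\alpha_x\geq0$ and $\beta_x\in\R$, and $J(B)$, $e(B)$ are formed with these numbers. Set:
$$\En=\re W_U=\D(f)+\sum_x\alpha_x|f(x)|^2,\qquad\Gamma(x)=\sum_yc(x,y)|f(y)-f(x)|^2.$$

\begin{lemme}\label{sub}
$ $

\noindent
We have $|f|\leq1$. For real $u$ supported in $U\setminus\{o\}$, we have $\sum_xu(x)^2\Gamma(x)\leq2\D(u)$.
\end{lemme}

\pf{lemma}
On $U\setminus\{o\}$:
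$$\Delta|f|^2=\Gamma+2\re(\bar f\Delta f)=\Gamma+2\alpha|f|^2\geq\Gamma\geq0.$$
The maximum principle gives $|f|\leq1$. The function $h=2-|f|^2$ then has values in $[1,2]$ and satisfies $-\Delta h/h\geq\Gamma/2$ on $U\setminus\{o\}$. Apply lemma \ref{hardy}.\fin

The next proposition is the main estimate. Every set $B$ provides a disc containing $W_U$, and for a level set of $f$ the radius of this disc has the order of $\re W_U$.

\begin{prop}\label{estim}
$ $
\begin{enumerate}
\item Let $o\in B\subset U$ and let $\phi:V\to[0,1]$ be supported in $B$, with $\phi(o)=1$. Then:
$$\Big|W_U+i\sum_x\phi(x)\beta_x\Big|\leq4\big(\D(\phi)+e(B)\big).$$
\item The set $B_*=\{x~|~|f(x)-1|<1/2\}$ satisfies $o\in B_*\subset U$, $\capa(B_*)\leq4\En$ and $e(B_*)\leq36\En$.
\end{enumerate}
\end{prop}

\pf{proposition}
1. Let $\lambda=\D(\phi)+e(B)$, $b=\sum_x\phi(x)\beta_x$ and $u=\phi(f-1)$. Applying \eqref{weak} to $\phi$:
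$$W_U+ib=\D(\phi,f)+\sum_x\alpha_x\phi(x)f(x)-i\sum_x\beta_xu(x).$$
The sum of the first two terms on the right has modulus at most $(\D(\phi)+\sum_{x\in B}\alpha_x)^{1/2}\En^{1/2}$. The function $u$ is supported in $B\setminus\{o\}$. As $|f-1|\leq2$:
$$|u(x)-u(y)|\leq|f(x)-f(y)|+2|\phi(x)-\phi(y)|.$$
By \eqref{dual}, the last term has modulus at most $J(B)^{1/2}(\En^{1/2}+2\D(\phi)^{1/2})$. Altogether:
$$\En\leq|W_U+ib|\leq\sqrt{2\lambda\En}+\lambda.$$
This implies $\En\leq4\lambda$, and then $|W_U+ib|\leq(2\sqrt2+1)\lambda\leq4\lambda$.

\medskip
\noindent
2. The inclusions are clear. The function $(1-2|f-1|)_+$ equals $1$ at $o$, vanishes outside $B_*$ and has energy at most $4\D(f)$. This bounds the capacity. Since $|f|>1/2$ on $B_*$:
\begin{equation}\label{alphaB}
\sum_{x\in B_*}\alpha_x\leq4\sum_x\alpha_x|f(x)|^2.
\end{equation}
It remains to bound $J(B_*)$. Let $u$ be real and supported in $B_*\setminus\{o\}$. Put $v=u/f$ on $B_*$ and $v=0$ elsewhere. By \eqref{schro}:
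$$\sum_xz_xu(x)=\sum_xv(x)\Delta f(x)=-\D(\bar v,f).$$
Taking imaginary parts, $(\sum_x\beta_xu(x))^2\leq\D(v)\D(f)$. Now, for all $x,y$:
$$|v(x)-v(y)|\leq2|u(x)-u(y)|+4|u(y)|\,|f(x)-f(y)|.$$
Indeed, when $x,y\in B_*$ this follows from $|f|>1/2$, and otherwise the first term alone is an upper bound. By lemma \ref{sub}:
$$\D(v)^{1/2}\leq2\D(u)^{1/2}+4\Big(\frac12\sum_yu(y)^2\Gamma(y)\Big)^{1/2}\leq6\D(u)^{1/2}.$$
Hence $J(B_*)\leq36\D(f)$. With \eqref{alphaB}, this gives $e(B_*)\leq36\En$.\fin

\section{Proof of the theorems}

\subsection{Order of the real part and of the modulus of $1-\chi$}

We return to the notations of section \ref{secred}. We write $\tilde e(B)$ for $e(B)$ formed with $(\tilde\alpha_x,\tilde\beta_x)$.

\begin{prop}\label{order}
$ $

\noindent
Assume $(H)$ and \eqref{approx}.
\begin{enumerate}
\item If $B$ is finite and $\phi:V\to[0,1]$ is supported in $B$, with $\phi(o)=1$, then:
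$$\Big|Z+i\sum_x\phi(x)\tilde\beta_x\Big|\leq C\big(\D(\phi)+\tilde e(B)\big).$$
\item We have $\inf_B\{\capa(B)+\tilde e(B)\}\leq C\re Z$.
\item If the network has a radius, then $\inf_L\{1/L+\tilde e(B_L)\}\leq C\re Z$, the infimum being over the $L$ such that $B_L$ is finite.
\end{enumerate}
\end{prop}

\pf{proposition}
For $U\supset B$, proposition \ref{estim} gives the first point with $W_U$ in place of $Z$. In particular $\re W_U\leq4(\D(\phi)+\tilde e(B))$. By lemma \ref{compar}, we may replace $W_U$ by $Z_U$. Then let $U\uparrow V$.

For every $U$, the infimum in the second point is at most $40\re W_U\leq C\re Z_U$. Let again $U\uparrow V$.

For the third point, fix $U$ and let $\En=\re W_U$. If $4KL\En\leq1$, then \eqref{rad} gives $|f(x)-1|^2\leq Ka(x)\En<1/4$ on $B_L$. Thus $B_L\subset B_*$, so $B_L$ is finite and $\tilde e(B_L)\leq36\En$. Take $L=1/(4K\En)$, or let $L\to\infty$ if $\En=0$. The infimum is then at most $(4K+36)\En\leq C\re Z_U$, and we conclude as before.\fin

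\noindent
- \textit{Theorem \ref{general}, points 1 and 2.} Take $(\tilde\alpha_x,\tilde\beta_x)=(\alpha_x,\beta_x)$. In both cases $\Lambda=\inf\lambda$ and $M=\inf(\lambda+|b|)$, for a family of pairs $(\lambda,b)$. These pairs are $(\capa(B)+e(B),b(B))$ in point 1 and $(1/L+e_L,b_L)$ in point 2. As infima of continuous functions of $\xi$, $\Lambda$ and $M$ are measurable. Proposition \ref{order}, with $\phi=h_B$ or $\phi=\phi_L$, gives:
$$|Z+ib|\leq C\lambda\mbox{ for each pair},\qquad\Lambda\leq C\re Z.$$
The first inequality implies $\re Z\leq C\Lambda$ and $|Z|\leq CM$. It also implies $\lambda+|b|\leq|Z|+C\lambda$, so $M\leq|Z|+C\Lambda\leq C|Z|$. Therefore, for all $\xi$:
$$\re Z(\xi)\asymp\Lambda(\xi),\qquad|Z(\xi)|\asymp M(\xi).$$
In particular $\Lambda(\xi)=0$ exactly when $\chi(\xi)=1$. Elsewhere $\re(1/(1-\chi))=\pi(o)\re Z/|Z|^2$. Lemma \ref{green} completes the proof.\fin

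\subsection{From the integral to the series}\label{secserie}

We prove point 3 of theorem \ref{general}. We may assume that $K\geq\max(2,1/\delta)$.

\medskip
\noindent
\textit{Step 1: localization.} Suppose that $Z(\xi_0)=0$. Then $\inf_L(1/L+e_L(\xi_0))=0$, so $\alpha_x(\xi_0)=0$ for all $x$. The supports of the $\nu_x$ span $\R^d$, so there are finitely many such $\xi_0$ in $\T^d$. For each of them $e^{i\xi_0.X_\tau}=1$ almost surely, whence $Z(\cdot+\xi_0)=Z$. Outside these points $1/Z$ is continuous. By lemma \ref{green}, given any bounded neighbourhood of $0$, the random walk is transient if and only if $\re(1/Z)$ is integrable on it.

\medskip
\noindent
\textit{Step 2: dyadic scales.} The matrices $Q_j$ are non-decreasing, and positive definite for large $j$. For a unit vector $\theta\in\R^d$, set:
$$\sigma_j=(2^{-j}\theta^TQ_j\theta)^{1/2},\qquad\gamma_j=\theta.\mathbf b_j,\qquad t_j=\frac1{2^j\sigma_j}.$$
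Then $t_j^2\,\theta^TQ_j\theta=2^{-j}$ and $t_{j+1}\leq t_j/\sqrt2$. Fix $j_0$ so that $Q_{j_0}$ is positive definite and $t_{j_0}\leq\delta$ for all $\theta$. We use the neighbourhood $\{t\theta~|~0\leq t\leq t_{j_0}(\theta)\}$ of $0$, which is an ellipsoid.

Let $j\geq j_0$, $t_{j+1}<t\leq t_j$ and $\xi=t\theta$. Apply proposition \ref{order} with the $(\tilde\alpha_x,\tilde\beta_x)$ of definition \ref{def3}. Its first point, with $\phi=\phi_{2^j}$, gives $|Z+it\gamma_j|\leq C2^{-j}$. For every $L$ we have $1/L+\tilde e(B_L)\geq2^{-j-1}$: use the first term if $L\leq2^{j+1}$ and the second one otherwise. The third point thus gives $\re Z\geq2^{-j}/C$. Consequently:
\begin{equation}\label{dyad}
\re Z(t\theta)\asymp2^{-j},\qquad|Z(t\theta)|\asymp2^{-j}+t|\gamma_j|,\qquad\re\frac1{Z(t\theta)}\asymp\frac{2^j}{1+4^jt^2\gamma_j^2}.
\end{equation}
Since $2^{-j}\geq\xi^TQ_{j_0}\xi$, we have $\re(1/Z)\leq C/(\xi^TQ_{j_0}\xi)$. This proves transience when $d\geq3$.

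Now let $d\in\{1,2\}$ and:
$$I_j=\int_{t_{j+1}}^{t_j}\frac{2^jt^{d-1}}{1+4^jt^2\gamma_j^2}~dt,\qquad T_j=2^{j(1-d)}\frac{\sigma_j^{2-d}}{\sigma_j^2+\gamma_j^2}.$$
By \eqref{dyad}, $\int_0^{t_{j_0}}\re(1/Z(t\theta))\,t^{d-1}dt\asymp\sum_{j\geq j_0}I_j$. Restricting the integral defining $I_j$ to $[t_j/\sqrt2,t_j]$, we get:
\begin{equation}\label{lower}
T_j\leq CI_j.
\end{equation}
The reverse inequality can fail term by term, because $\sigma_{j+1}/\sigma_j$ need not be bounded. We shall prove it for the sums, up to an additive constant. For $i\leq j$, the function $\phi_{2^j}-\phi_{2^i}$ is supported in $B_{2^j}\setminus\{o\}$ and has energy at most $4K2^{-i}$. By \eqref{dual}, applied to $\tilde\beta(\theta)$:
\begin{equation}\label{slow}
|\gamma_j-\gamma_i|\leq2\sqrt K\,2^{(j-i)/2}\sigma_j.
\end{equation}

\noindent
\textit{Step 3: the case $d=1$.} The change of variable $s=1/(2^jt)$ gives $I_j=\int_{\sigma_j}^{2\sigma_{j+1}}ds/(s^2+\gamma_j^2)$. Set $R_j=\int_{\sigma_j}^{\infty}ds/(s^2+\gamma_j^2)<+\infty$. Then:
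$$I_j-R_j+R_{j+1}=\int_{\sigma_{j+1}}^{2\sigma_{j+1}}\frac{ds}{s^2+\gamma_{j+1}^2}+\int_{2\sigma_{j+1}}^\infty\Big(\frac1{s^2+\gamma_{j+1}^2}-\frac1{s^2+\gamma_j^2}\Big)ds.$$
The first integral is at most $T_{j+1}$. By \eqref{slow}, $|\gamma_{j+1}-\gamma_j|\leq C\sigma_{j+1}$. In the second integral we thus have $s+|\gamma_j|\asymp s+|\gamma_{j+1}|$, and the integrand is at most $C\sigma_{j+1}(s+|\gamma_{j+1}|)^{-3}$. This integral is therefore at most $CT_{j+1}$. Summing over $j$:
$$\sum_{j\geq j_0}I_j\leq R_{j_0}+C\sum_{j>j_0}T_j.$$
With \eqref{lower}, recurrence is equivalent to $\sum_jT_j=+\infty$, which is the announced condition.

\medskip
\noindent
\textit{Step 4: the case $d=2$.} For $t_{j+1}<t\leq t_j$, let $N(t)=\min\{2^j,1/(t|\gamma_j|)\}$. By \eqref{dyad}, $1/|Z(t\theta)|\asymp N(t)$. Suppose that $2^i\leq N(t)<2^{i+1}$, with $i\geq j_0$. Then $i\leq j$, so $t\leq t_i$, that is $2^it\sigma_i\leq1$. Also, by \eqref{slow}:
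$$2^it|\gamma_i|\leq2^it|\gamma_j|+2\sqrt K\,2^{(i+j)/2}t\sigma_j\leq1+2\sqrt K.$$
Hence $t^2\leq C4^{-i}/(\sigma_i^2+\gamma_i^2)=C2^{-i}T_i$. The set of such $t$ thus contributes at most $CT_i$ to $\int N(t)\,t\,dt$. Together with \eqref{lower}, this gives:
\begin{equation}\label{dim2}
\frac1C\sum_{j\geq j_0}T_j\leq\int_0^{t_{j_0}}\re\frac1{Z(t\theta)}~t\,dt\leq\int_0^{t_{j_0}}\frac{t\,dt}{|Z(t\theta)|}\leq C2^{j_0}\delta^2+C\sum_{j\geq j_0}T_j.
\end{equation}
Here $1/T_j=\theta^T(Q_j+2^j\mathbf b_j\mathbf b_j^T)\theta$. For a positive definite $2\times2$ matrix $Q$, the integral of $1/(\theta^TQ\theta)$ over the unit circle is $2\pi/\sqrt{\det Q}$. Integrating \eqref{dim2} in $\theta$ ends the proof of theorem \ref{general}.\fin

\subsection{Conclusion}

\noindent
- \textit{Theorems \ref{princip} and \ref{serie}.} In the model \eqref{model}, the horizontal increments are independent given the vertical path. On $\{\tau<\infty\}$, up to time $\tau$, this path crosses each edge $\{n,n+1\}$ equally often in both directions. The law $\varrho$, and so $G$, is therefore unchanged if for every $n$ we replace $\mu_n^+$ by $\mu_n^+*\mu_{n+1}^-$ and $\mu_{n+1}^-$ by $\delta_0$. We make this replacement.

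The measure $\pi(n)=1/(p_n\rho_n)$ is reversible for the vertical kernel, with $\pi(n)p_n=\pi(n+1)q_{n+1}=1/\rho_n$. For the network of lemma \ref{line}, the sum in \eqref{H2} is thus $\D(u,v)$. Downward steps are now purely vertical, so \eqref{H1} holds with $K=2$. The measures $\nu_n$ of section \ref{secgen} agree outside $0$ with those of definition \ref{def1}, and $\pi(0)=1/p_0$. Both theorems now follow from lemma \ref{line} and theorem \ref{general}. The constant in theorem \ref{princip} is absolute because $K=2$.\fin

\noindent
- \textit{Corollaries \ref{bounded} and \ref{planar}.} The first one follows from lemmas \ref{line} and \ref{sector} and theorem \ref{general}. For the second one, $\pi(x)=4/(1-r_x)$ is reversible and gives unit conductances, so $(H)$ holds. The first inequality in \eqref{rad} is the classical logarithmic bound on effective resistances in $\Z^2$; see \cite[chapter 2]{lp}. For $L\geq\log2$:
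$$\D(\phi_L)\leq\frac C{L^2}\sum_{\|x\|\leq e^L}\frac1{(1+\|x\|)^2}\leq\frac CL.$$
For $L<\log2$, $\D(\phi_L)=4\leq4/L$. Hence $a$ is a radius.\fin

\noindent
- \textit{Corollary \ref{cons}.} In the first point, $\alpha'_n$ has the order of $\alpha_n$ and $\beta'_n=\kappa\beta_n$. So $\Lambda$ and $M$ change by bounded factors, and theorem \ref{princip} applies.

In the second point, $\rho_n=1$, $\alpha_n=\alpha/|n|$ and $\beta_n=\beta/n$ for $n\neq0$. Thus $b_L=0$ and $M=\Lambda$. The empirical variance of the harmonic numbers of index $0,\cdots,N$ is bounded above and below for $N\geq1$, so $e_L\asymp\alpha\log L+\beta^2L$ for $L\geq2$. It follows that $\Lambda\asymp\alpha\log(4/\alpha)+|\beta|$. For the upper bound take $L=\min\{4/\alpha,2/|\beta|\}$. For the lower bound minimize $1/L+\alpha\log L$ and $1/L+\beta^2L$ separately over $L\geq2$, smaller values of $L$ giving at least $1/2$.

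The third point follows from \eqref{dim2} and step 1 of section \ref{secserie}.\fin

\noindent
- \textit{Proposition \ref{contre}.} We view $\N$ as a ladder whose rung $n\geq0$ is $\{2n,2n+1\}$, with $o=0$. Define a flow by $\Phi(1,0)=1$ and, for $n\geq0$:
$$\Phi(2n,2n+2)=\Phi(2n+3,2n+1)=\frac1{n+2},\qquad\Phi(2n,2n+1)=\frac1{(n+1)(n+2)},$$
all other values being $0$. At a site $x$ of rung $n$, the incoming and the outgoing flows both equal $1/(n+1)$. For such an $x$, the first chain is defined by:
$$\pi(x)=\frac1{n+1}+2(n+1),\qquad P_{x,y}(0)=\frac{\Phi(x,y)}{\pi(x)},\qquad P_{x,x}(\pm1)=\frac{n+1}{\pi(x)}.$$
The second chain is obtained by replacing $\Phi(x,y)$ with $c(x,y)=(\Phi(x,y)+\Phi(y,x))/2$. The two chains share $\pi$, $(\nu_x)$ and the symmetrized conductances, and both satisfy \eqref{H1} with $K=1$. Let $0<|\xi|\leq\pi$.

The second chain satisfies $(H)$, and $\beta_x=0$, so $M=\Lambda$. The function equal to $\min\{1,(2-n/N)_+\}$ on rung $n$ has energy at most $CN^{-2}$. The sum of the $\alpha_x$ over its support is at most $CN^2\xi^2$. With $N=\lceil|\xi|^{-1/2}\rceil$ we get $\Lambda(\xi)\leq C|\xi|$. By theorem \ref{general}, this chain is recurrent.

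The first chain climbs the even side of the ladder, crosses one rung and descends the odd side. It reaches $2N$ before time $\tau$ with probability $1/(3(N+1))$, for $N\geq1$. Given the list of the sites visited, the horizontal displacements made at these sites are independent. At a non-zero site of rung $n$, the characteristic function of the displacement is:
$$\big(1+2(n+1)^2(1-\cos\xi)\big)^{-1}\in(0,1].$$
So $\chi$ is real and, with $N=\lceil|\xi|^{-2/3}\rceil$:
$$1-\chi(\xi)\geq\frac1{3(N+1)}\Big(1-\frac1{1+N^3\xi^2/C}\Big)\geq\frac{|\xi|^{2/3}}{C}.$$
By lemma \ref{green}, this chain is transient.\fin

\subsection{Remarks}

For the model \eqref{model} no hypothesis remains. For longer vertical jumps we have used $(H)$, and we give no criterion without it. Proposition \ref{contre} shows that such a criterion would need more data than the conductances and the measures $\nu_x$.

That class is in fact very large. In the ladder above, the law of the rung that is crossed can be chosen freely. Attach a horizontal step $+1$ to each ascending move, suppress the other horizontal steps, and add a mirror image of the ladder carrying steps $-1$. Any symmetric law on $\Z$ with unbounded support then occurs as the law of $X_\tau$, although all the steps of the chain are bounded. Recall in this connection that symmetric random walks with arbitrarily heavy tails can be recurrent (Shepp \cite{shepp}).

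\end{document}
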